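\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newtheoremstyle{scthm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{scthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Line bundles and curves on Richardson varieties]{On line bundles and curves on projected Richardson varieties}
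\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the degree map $\Pic(\Pi)\to A_1(\Pi)^\vee$ of a projected Richardson variety is an isomorphism, in every characteristic. Anderson and Payne proved injectivity in general and surjectivity outside finitely many positive characteristics, and conjectured the remaining cases. The proof rests on a triangular matrix of intersection numbers between Bia\l{}ynicki-Birula cells in a resolution.
\end{abstract}

\maketitle

A line bundle on a Schubert variety is determined by its degrees on curves, and these degrees may be prescribed freely, subject only to rational equivalence. This follows from work of Mathieu \cite[\S XII]{mathieu}. Buch proved the same for cominuscule Richardson varieties, using a result from \cite{ap} in some cases, and has announced an extension to positroid varieties, joint with Almousa and Huang \cite{buch}.

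Anderson and Payne \cite{ap} treated all projected Richardson varieties. They showed that degrees always determine the line bundle, and that they can be prescribed in characteristic zero and in all but finitely many positive characteristics. Their proof of the second assertion has three stages. The statement with rational coefficients comes from the Deodhar decomposition, Totaro's theory of linear varieties, and a theorem of Koll\'ar and Mori. Denominators are then removed over $\C$, using klt singularities and Takayama's theorem on local simple connectedness. Finally, the result is spread out to positive characteristic. In this note all three stages are replaced by one elementary computation, which works over any algebraically closed field.

\medskip

We work over an algebraically closed field $\kk$. Varieties, and in particular curves, are reduced and irreducible. For a complete variety $X$, let $A_1(X)$ be the Chow group of one-cycles and put $A_1(X)^\vee=\Hom(A_1(X),\Z)$. The {\it degree map} $\Pic(X)\to A_1(X)^\vee$ sends $\cL$ to the functional $\deg\cL\colon [C]\mapsto\deg(\cL|_C)$.

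Fix a connected reductive group $G$, opposite Borel subgroups $B$ and $B^-$, and a parabolic subgroup $P\supseteq B$. Write $T=B\cap B^-$, and let $W$ be the Weyl group. For $u\leq v$ in $W$, the Schubert varieties $X_u=\overline{B^-uB/B}$ and $X^v=\overline{BvB/B}$ meet in the {\it Richardson variety} $X_u^v\subseteq G/B$. Its image $\Pi\subseteq G/P$ is called a {\it projected Richardson variety}.

\begin{theorem}\label{t.main}
Let $\Pi$ be a projected Richardson variety over an algebraically closed field of any characteristic. Then the degree map $\Pic(\Pi)\to A_1(\Pi)^\vee$ is an isomorphism.
\end{theorem}

This contains Theorems~1 and~2 of \cite{ap}. As in that paper, we pass to Brion's resolution $f\colon Y\to\Pi$, on which the statement is easy. The problem is to show that a line bundle on $Y$ descends to $\Pi$ if it has degree zero on the contracted curves. We do so one chart at a time. Each standard affine chart of $G/P$ is contracted to a point by a one-parameter subgroup of $T$, and the cells of that subgroup give a basis of $\Pic(Y)$. When the line bundle is written in this basis, the resulting divisor misses the preimage of the chart.

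The new step is this use of a separate cell decomposition for each chart (Lemma~\ref{l.trivial} and Proposition~\ref{p.descent}). The other ingredients are known. The triangularity of the pairing between opposite cells can be found in Lederer's paper \cite[\S3]{lederer}, and Brion used cells of dimension and codimension one to study curves and divisors in \cite{brion-cone}. The argument for injectivity is that of \cite{buch,ap}, and the reduction of surjectivity to descent is as in \cite{ap}. The same outline is used for Brion's analogous theorem on spherical varieties \cite{brion-mori}; see \cite[\S4]{perrin}.

\medskip

The divisors produced by the proof are explicit enough to settle \cite[Conjecture~4]{ap} as well. We do this in \S\ref{s.integers}, which is not needed for Theorem~\ref{t.main}.

\begin{theorem}\label{t.integers}
Every line bundle on a projected Richardson variety over $\overline\Q$ is defined over $\Z$.
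\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cells of dimension and codimension one}\label{s.cells}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $Y$ is a nonsingular projective variety on which $\G_m$ acts with finitely many fixed points. Each fixed point $p$ has a {\it plus cell} and a {\it minus cell},
\[
 Y_p^+=\{y : \lim_{t\to0}t\cdot y=p\}
 \quad\text{and}\quad
 Y_p^-=\{y : \lim_{t\to\infty}t\cdot y=p\}.
\]
We use the following results of Bia\l{}ynicki-Birula, valid in all characteristics. The cells are locally closed and isomorphic to affine spaces, and $T_pY=T_pY_p^+\oplus T_pY_p^-$ \cite[Theorems~4.1 and~4.4]{bb}. The cells of either sign are the successive differences in a filtration of $Y$ by closed subsets \cite[Theorem~3]{bb2}. Hence the closures of the cells of either sign generate the Chow groups of $Y$ \cite[Example~1.9.1]{fulton}.

Let $F$ be the set of fixed points $p$ with $\dim Y_p^-=1$, or equivalently, with $Y_p^+$ of codimension one. For $p\in F$, put
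\[
 D_p=\overline{Y_p^+}\quad\text{and}\quad C_p=\overline{Y_p^-}.
\]
The divisors $D_p$ generate $\Pic(Y)$, and the curves $C_p$ generate $A_1(Y)$.

\begin{lemma}[{cf.\ \cite[\S3]{lederer}}]\label{l.triangular}
The set $F$ has a total order such that $D_p\cdot C_p=1$ for all $p$, and $D_p\cdot C_q=0$ whenever $p>q$.
\end{lemma}

\begin{proof}
Embed $Y$ equivariantly in the space of lines $\PP(V)$ of a representation $V=\bigoplus V_n$, where $t$ acts on $V_n$ by $t^n$ \cite[Theorem~1]{sumihiro}. Each fixed point $p$ is spanned by a weight vector $e_p\in V_{n(p)}$. Order $F$ so that $n(p)$ is weakly increasing. The limits of a point of $\PP(V)$ at $0$ and at $\infty$ are given by its nonzero components of lowest and highest weight, respectively. Therefore
\[
 D_p\subseteq\PP(\kk e_p\oplus V_{>n(p)})
 \quad\text{and}\quad
 C_q\subseteq\PP(\kk e_q\oplus V_{<n(q)}).
\]
If $p>q$, these linear spaces are disjoint. If $p=q$, they meet only at $p$. Near that point, $D_p$ and $C_p$ coincide with $Y_p^+$ and $Y_p^-$, which are transverse.
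\end{proof}

\begin{corollary}\label{c.smooth}
The degree map $\Pic(Y)\to A_1(Y)^\vee$ is an isomorphism.
\end{corollary}

\begin{proof}
The generators $D_p$ and $C_q$ give the outer maps in
\[
 \Z^F\twoheadrightarrow\Pic(Y)\longrightarrow A_1(Y)^\vee\hookrightarrow\Z^F.
\]
The composition has the unitriangular matrix $(D_p\cdot C_q)$, so it is bijective. Hence all three maps are bijective.
\end{proof}

A principal submatrix of a unitriangular matrix is again unitriangular. This gives a local version of injectivity.

\begin{lemma}\label{l.trivial}
Let $U\subseteq Y$ be a $\G_m$-stable open set such that $\lim_{t\to0}t\cdot y\in U$ for all $y\in U$. Let $\cM$ be a line bundle on $Y$ with degree zero on every complete curve contained in $U$. Then $\cM$ is represented by an integer combination of those $D_p$ that are disjoint from $U$. In particular, $\cM|_U$ is trivial.
\end{lemma}

\begin{proof}
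If $p\in F\smallsetminus U$, then $Y_p^+$ misses $U$ by hypothesis. Since $U$ is open, $D_p$ misses $U$ too.

If $q\in F\cap U$, then $C_q\subseteq U$. Indeed, take $y\neq q$ in $Y_q^-$, so that $C_q$ consists of the orbit of $y$ and its two limits. The complement of $U$ is closed and stable and does not contain $q$, so it does not contain $y$. Thus $U$ contains the orbit of $y$, and by hypothesis also its limit at $0$.

Now write $\cM\cong\cO_Y(\sum_{p\in F} a_pD_p)$. For each $q\in F\cap U$, these two observations give
\[
 0=\deg(\cM|_{C_q})=\sum_{p\in F\cap U}a_p\,(D_p\cdot C_q).
\]
This system of equations is unitriangular by Lemma~\ref{l.triangular}, so $a_p=0$ for all $p\in F\cap U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resolutions of projected Richardson varieties}\label{s.resolution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given $\Pi$, one can choose $u$ and $v$, independently of $\kk$, so that $X_u^v\to\Pi$ is birational \cite[\S3]{kls}. Let $Z_u\to X_u$ and $Z^v\to X^v$ be Bott--Samelson resolutions. Following Brion \cite[\S4.2]{brion-lectures}, set
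\[
 Y=Z_u\times_{G/B}Z^v,
\]
and let $f$ be the $T$-equivariant map $Y\to X_u^v\to\Pi$. Each Bott--Samelson variety is closed and $T$-stable in a product of copies of $G/B$, so the same is true of $Y$. We need only the following facts about $\Pi$, which hold in every characteristic.

\begin{proposition}[{\cite[Corollary~4.7, Theorem~4.8, and Appendix~A]{kls}}]\label{p.kls}
The variety $\Pi$ is normal, $Y$ is a nonsingular projective variety, and $f\colon Y\to\Pi$ is birational. Consequently $f_*\cO_Y=\cO_\Pi$.
\end{proposition}

The translates $\Omega_w=wB^-P/P$ of the big cell, for $w\in W$, form an affine open cover of $G/P$. As a $T$-variety, $\Omega_w$ is a vector space with origin $wP$, whose weights are of the form $w\alpha$ with $\alpha$ a negative root \cite[\S II.1]{jantzen}. Put $U_w=f^{-1}(\Pi\cap\Omega_w)$, a $T$-stable open subset of $Y$.

\begin{lemma}\label{l.charts}
For each $w\in W$, there is a one-parameter subgroup $\gamma_w\colon\G_m\to T$ with finitely many fixed points in $Y$, such that $\lim_{t\to0}\gamma_w(t)\cdot y\in U_w$ for all $y\in U_w$.
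\end{lemma}

\begin{proof}
Choose $\gamma_w$ with $\langle w\alpha,\gamma_w\rangle>0$ for every negative root $\alpha$. It is orthogonal to no root, so its fixed points in $G/B$ are the points $xB$ with $x\in W$. Hence it has finitely many fixed points in $Y$. As $t\to0$, it contracts $\Omega_w$ to $wP$. So for $y\in U_w$, the limit of $\gamma_w(t)\cdot y$ in $Y$ maps to $wP\in\Omega_w$, and therefore lies in $U_w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{s.proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By Lemma~\ref{l.charts}, the results of \S\ref{s.cells} apply to the resolution $Y$, with $\G_m$ acting through any of the $\gamma_w$.

\begin{proposition}\label{p.descent}
Let $\cM$ be a line bundle on $Y$ with degree zero on every curve contracted by $f$. Then $f_*\cM$ is a line bundle on $\Pi$, and $f^*f_*\cM\cong\cM$.
\end{proposition}

\begin{proof}
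Since $\Omega_w$ is affine, $f$ contracts every complete curve in $U_w$. Lemma~\ref{l.trivial}, applied to the action of $\gamma_w$, shows that $\cM$ is trivial on $U_w$. Because $f_*\cO_Y=\cO_\Pi$, it follows that $f_*\cM$ is free of rank one on $\Pi\cap\Omega_w$, and that the natural map $f^*f_*\cM\to\cM$ is an isomorphism on $U_w$. These open sets cover $\Pi$ and $Y$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $\cL\in\Pic(\Pi)$, the projection formula gives $\deg f^*\cL=(\deg\cL)\circ f_*$. If $\deg\cL=0$, then $f^*\cL$ is trivial by Corollary~\ref{c.smooth}, and hence so is $\cL\cong f_*f^*\cL$. This proves injectivity.

Now take $\lambda\in A_1(\Pi)^\vee$. Corollary~\ref{c.smooth} provides a line bundle $\cM$ on $Y$ with $\deg\cM=\lambda\circ f_*$. It has degree zero on contracted curves, so $\cM\cong f^*\cL$ for some $\cL\in\Pic(\Pi)$, by Proposition~\ref{p.descent}. Thus $\deg\cL$ and $\lambda$ agree on $f_*A_1(Y)$. Each curve $C\subseteq\Pi$ is the image of a curve in $Y$, so $f_*A_1(Y)$ contains a positive multiple of $[C]$. Since both functionals take values in $\Z$, they agree on $[C]$. Therefore $\deg\cL=\lambda$.
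\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Line bundles over the integers}\label{s.integers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $G$ to be split over $\Z$, and let $\Pi_\Z$ be the closure of $\Pi_\Q$ in $(G/P)_\Z$. This is the flat model considered in \cite[\S5]{ap}. Theorem~\ref{t.integers} asserts that $\Pic(\Pi_\Z)\to\Pic(\Pi_{\overline\Q})$ is surjective.

The charts $\Omega_w$ and the Bott--Samelson varieties are defined and smooth over $\Z$ \cite[\S\S II.1, II.13]{jantzen}. In each geometric fiber, the maps from $Z_u$ and $Z^v$ to $G/B$ are transverse, because they are equivariant for $B^-$ and $B$, whose Lie algebras span that of $G$. So the fiber product $Y_\Z$ is smooth and projective over $\Z$. Its geometric fibers are the varieties $Y$ of \S\ref{s.resolution}, and its scheme-theoretic image in $(G/P)_\Z$ is $\Pi_\Z$.

\begin{lemma}\label{l.pushforward}
The map $f\colon Y_\Z\to\Pi_\Z$ satisfies $f_*\cO_{Y_\Z}=\cO_{\Pi_\Z}$.
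\end{lemma}

\begin{proof}
Put $\cA=f_*\cO_{Y_\Z}$. For each prime $\ell$, left exactness of $f_*$ embeds $\cA/\ell\cA$ in $f_*\cO_{Y_{\F_\ell}}$. By Proposition~\ref{p.kls} over $\overline\F_\ell$, the sheaf $\cO_{\Pi_\Z}$ surjects onto $f_*\cO_{Y_{\F_\ell}}$, and hence onto $\cA/\ell\cA$. By Nakayama's lemma, the support of the coherent sheaf $\cA/\cO_{\Pi_\Z}$ meets no closed fiber. It is therefore empty, since $\Pi_\Z$ is proper over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.integers}]
Let $\cL$ be a line bundle on $\Pi_{\overline\Q}$. For each $w$, Lemma~\ref{l.trivial} represents $f^*\cL$ by a divisor $E_w$ that misses $U_w$ and is a combination of closures of plus cells for $\gamma_w$. The action of $\gamma_w$ and all of its fixed points are defined over $\Q$, so $E_w$ is defined over $\Q$. The divisors $E_w$ are linearly equivalent over $\overline\Q$, hence over $\Q$, since $Y_\Q$ is projective and geometrically integral. Extend their common class to a line bundle $\cM$ on the regular scheme $Y_\Z$.

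On $(U_w)_\Z$, the bundle $\cM$ is trivial over $\Q$, so it is represented by a divisor supported in closed fibers. Such a divisor is principal, because the fibers of $Y_\Z$ are reduced and irreducible. Thus $\cM$ is trivial on every $(U_w)_\Z$, and Lemma~\ref{l.pushforward} shows that $f_*\cM$ is a line bundle on $\Pi_\Z$. By flat base change, its pullback to $\Pi_{\overline\Q}$ is $f_*f^*\cL\cong\cL$.
\end{proof}

\begin{thebibliography}{KLS}

\bibitem[AP]{ap} D.~Anderson and S.~Payne, \emph{On Chow and Picard groups of Richardson varieties}, arXiv:2610.15161 (2026).

\bibitem[BB1]{bb} A.~Bia\l{}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[BB2]{bb2} A.~Bia\l{}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{24} (1976), 667--674.

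\bibitem[Br1]{brion-mori} M.~Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. \textbf{72} (1993), 369--404.

\bibitem[Br2]{brion-cone} M.~Brion, \emph{The cone of effective one-cycles of certain $G$-varieties}, arXiv:math/0211027 (2002).

\bibitem[Br3]{brion-lectures} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem[Bu]{buch} A.~S.~Buch, \emph{Cominuscule Richardson varieties}, arXiv:2610.18680 (2026).

\bibitem[F]{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[J]{jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KLS]{kls} A.~Knutson, T.~Lam, and D.~E.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem[L]{lederer} M.~Lederer, \emph{On the cup product for Hilbert schemes of points in the plane}, arXiv:1407.8297 (2014).

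\bibitem[M]{mathieu} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque \textbf{159--160} (1988).

\bibitem[P]{perrin} N.~Perrin, \emph{Sanya lectures: geometry of spherical varieties}, arXiv:1705.10204 (2017).

\bibitem[S]{sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
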